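\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Rellich Type Theorem for Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vesalainen proved that if a solution of the Helmholtz equation carries no wave to infinity, and its source vanishes in a half-space and decays suitably, then the solution vanishes in that half-space. We give one short proof of all three versions of this theorem, under weaker hypotheses.

We restrict the solution to a normal half-line and make the parameter of the half-line complex. The explicit fundamental solution shows that the resulting function decays exponentially in both imaginary directions, and so it is zero. No Fourier transforms, Carleman estimates or functions of several complex variables are needed.
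\end{abstract}

\section{Introduction}

\subsection{Scattering theory}

When a wave of energy $\lambda>0$ meets a short-range potential $V$ in $\mathbb R^n$, the scattered wave $u$ satisfies
\[(-\Delta-\lambda)u=f,\]
where $f$ is $-V$ times the total wave. Far away, one observes only the leading term of $u$, which has size $|x|^{-(n-1)/2}$. The absence of this term is expressed by the condition
\begin{equation}\label{decay}
\frac1R\int_{B(0,R)}|u|^2\longrightarrow0\qquad\text{as }R\longrightarrow\infty.
\end{equation}
If this happens for a non-zero incident wave, $\lambda$ is called a non-scattering energy. The study of such energies usually begins by showing that $u$ is zero away from the scatterer.

\subsection{Rellich type theorems}

For compactly supported $f$, the theorem of Rellich \cite{Rellich} and Vekua \cite{Vekua} says that \eqref{decay} forces $u$ to have compact support. For other operators with constant coefficients, see H\"ormander \cite{Hormander}.

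Vesalainen \cite{Vesalainen} replaced the exterior of a ball by a half-space; his result is Theorem \ref{half-space} below. He applied it to the discreteness of non-scattering energies, and Bl{\aa}sten and Pohjola \cite{BP} have used it in scattering from cones. There are two proofs in \cite{Vesalainen}, and we know of no others. The first covers super-exponentially decaying sources. It obtains decay of $u$ from a lemma of P\"aiv\"arinta, Salo and Uhlmann \cite{PSU}, and then uses a Carleman estimate derived from \cite{SU}, followed by unique continuation. The second starts from the vanishing of $\widehat f$ on the characteristic sphere, divides by the symbol in a domain of $\mathbb C^n$, and applies Paley--Wiener theorems.

We also mention the theorem of Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir \cite{BFHT} on square-integrable solutions in cones wider than a half-space, and the Rellich type theorems for junctions of stratified media \cite{ABFH} and for the Robin half-space \cite{Watanabe}. These concern different hypotheses.

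\subsection{What is done here, and why it works}

The idea is easiest to see for $n=3$. Put $k=\sqrt\lambda$, and let $u$ and $f$ be real. Condition \eqref{decay} gives
\[u(x)=\int\frac{e^{ikr}}{4\pi r}\,f(y)\,\mathrm dy,\qquad r=|x-y|.\]
Let $f$ live in the upper half-space and $x$ in the lower one, and replace $x$ by $x-se_3$. The integral is then analytic for $\Re s>0$. Since $\Im r$ is close to $\Im s$, it decays exponentially as $\Im s\longrightarrow+\infty$. It is real for real $s$, so it decays equally fast as $\Im s\longrightarrow-\infty$. A bounded analytic function in a half-plane cannot do this unless it is zero.

The ingredients have a history. The decay of outgoing waves in complex directions is the principle of complex scaling \cite{AC,BC}, and Green representations at complex distances are used in the half-space matching method \cite{HSM}. Balslev \cite{Balslev} and Simon \cite{Simon} combined complex scaling with Carlson's theorem to exclude positive eigenvalues for dilation analytic potentials. Our argument is in the same spirit, with a translation in place of the dilation. Applying these ideas to the half-space theorem appears to be new.

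We use nothing from \cite{Vesalainen}, and no form of Rellich's theorem. Beyond elementary analysis, we quote only the classical formula and asymptotics for the fundamental solution. The applications in \cite{Vesalainen} and its separate theorem for the lattice Laplacian are not treated here.

\subsection{On notation}

Throughout, $n\geqslant2$, $\lambda>0$ and $k=\sqrt\lambda$. We write $x=(x',x_n)$ with $x'\in\mathbb R^{n-1}$, and $\langle x\rangle=\sqrt{1+|x|^2}$. The standard basis is $e_1,\ldots,e_n$, and $\mathbb R^n_\pm=\{x\mid\pm x_n>0\}$. The relation $A\ll B$ means $|A|\leqslant CB$ for a constant $C$, which may depend on $n$, on $\lambda$, and on data that have been fixed. Powers of complex numbers are principal values, and differential equations are meant in the sense of distributions.

\section{The results}

Let $\mathring B^\ast$ be the Agmon--H\"ormander space of those $u\in L^2_{\mathrm{loc}}(\mathbb R^n)$ which satisfy \eqref{decay}. Let $\mathring B^\ast_2$ consist of the functions whose derivatives of order at most two lie in $\mathring B^\ast$. The following statement collects Theorems 3, 4 and 5 of \cite{Vesalainen}.

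\begin{theorem}\label{half-space}
Suppose that $u\in\mathring B^\ast_2$, that $(-\Delta-\lambda)u=f$ in $\mathbb R^n$, and that $f=0$ in $\mathbb R^n_-$. Assume one of the following:
\begin{itemize}
\item[\rm I.] $e^{\gamma_0\langle\cdot\rangle}f\in L^2(\mathbb R^n)$ for every $\gamma_0>0$;
\item[\rm II.] $e^{\gamma_0\langle\cdot\rangle}f\in L^2(\mathbb R^n)$ for some $\gamma_0>0$;
\item[\rm III.] for some $\gamma_0>0$,
\[\sup_{\zeta\in\mathbb C^{n-1},\ |\Im\zeta|<\gamma_0}\ \int_{\mathbb R^n}\langle y\rangle^2\,\bigl|f(y)\,e^{2\pi iy'\cdot\zeta}\bigr|\,\mathrm dy<\infty.\]
\end{itemize}
Then $u=0$ in $\mathbb R^n_-$.
\end{theorem}

We shall prove a statement which contains all three cases.

\begin{theorem}\label{main}
Suppose that $u\in\mathring B^\ast$, that $(-\Delta-\lambda)u=f$ in $\mathbb R^n$, and that $f=0$ in $\mathbb R^n_-$. If
\begin{equation}\label{weight}
\int_{\mathbb R^n}e^{\gamma|y'|}\,|f(y)|\,\mathrm dy<\infty
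\end{equation}
for some $\gamma>0$, then $u=0$ in $\mathbb R^n_-$.
\end{theorem}

Indeed, I implies II, and II gives \eqref{weight} for any $\gamma<\gamma_0$ by the Cauchy--Schwarz inequality. In case III, the choices $\zeta=\pm i\gamma_0e_j/2$ show that $e^{\pm\pi\gamma_0y_j}f$ is integrable for each $j<n$. Since $|y'|\leqslant\sqrt n\max_{j<n}|y_j|$, we get \eqref{weight} with $\gamma=\pi\gamma_0/\sqrt n$.

\section{Proof of Theorem \ref{main} via complex distances}

\subsection{The fundamental solution}

The outgoing fundamental solution of $-\Delta-k^2$ is $E(x)=\Phi(|x|)$, where
\[\Phi(r)=\frac i4\left(\frac k{2\pi r}\right)^{\nu}H^{(1)}_\nu(kr),\qquad\nu=\frac n2-1;\]
see e.g.\ \cite[Ch.~9]{McLean}. The Hankel functions $H_\mu^{(1)}(z)$ are analytic for $\Re z>0$. There they satisfy $(z^{-\mu}H_\mu^{(1)})'=-z^{-\mu}H_{\mu+1}^{(1)}$ and, uniformly as $|z|\longrightarrow\infty$,
\[H_\mu^{(1)}(z)\sim\sqrt{2/(\pi z)}\;e^{i(z-\mu\pi/2-\pi/4)};\]
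see \cite[10.6.6 and 10.2.5]{NIST}. Thus $\Phi$ is analytic for $\Re r>0$, and for each fixed $\delta>0$,
\begin{equation}\label{hankel}
|\Phi(r)|+|\Phi'(r)|\ll|r|^{-(n-1)/2}\,e^{-k\Im r}\qquad(\Re r\geqslant\delta).
\end{equation}

\begin{lemma}\label{representation}
Let $u\in\mathring B^\ast$ and $(-\Delta-\lambda)u=f$, where $f\in L^1(\mathbb R^n)$ vanishes in $\mathbb R^n_-$. Then $u$ is smooth in $\mathbb R^n_-$, and
\[u(x)=\int_{\mathbb R^n_+}\Phi(|x-y|)\,f(y)\,\mathrm dy\qquad(x\in\mathbb R^n_-).\]
\end{lemma}

\paragraph{Proof.}
Take $\chi\in C_{\mathrm c}^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\chi_R=\chi(\cdot/R)$. Then
\[(-\Delta-\lambda)(\chi_Ru)=\chi_Rf+u\,\Delta\chi_R-2\,\nabla\cdot(u\,\nabla\chi_R).\]
As $\chi_Ru$ has compact support, it is the convolution of $E$ with the right-hand side. The latter vanishes in $\mathbb R^n_-\cap B(0,R)$, so in that set $u$ is smooth and
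\begin{align*}
u(x)={}&\int E(x-y)\,\chi_R(y)\,f(y)\,\mathrm dy\\
&+\int\bigl(E(x-y)\,\Delta\chi_R(y)-2\,(\nabla E)(x-y)\cdot\nabla\chi_R(y)\bigr)\,u(y)\,\mathrm dy.
\end{align*}
Fix $x$ and let $R\longrightarrow\infty$. The first integral has the asserted limit by dominated convergence. The second extends over $R\leqslant|y|\leqslant2R$, so by \eqref{hankel} and the Cauchy--Schwarz inequality it is
\[\ll R^{-(n+1)/2}\int_{B(0,2R)}|u|\ll\left(\frac1R\int_{B(0,2R)}|u|^2\right)^{1/2}\longrightarrow0.\]

\subsection{Two facts about one complex variable}

\begin{lemma}\label{distance}
Let $a\geqslant0$. Then $r=\sqrt{a^2+z^2}$ is analytic for $\Re z>0$, and there
\[\Re r\geqslant\Re z,\qquad|r-z|\leqslant a,\qquad\text{and $\Im r$ lies between $0$ and $\Im z$.}\]
\end{lemma}

\paragraph{Proof.}
Since $z^2$ avoids $\left]-\infty,0\right]$, so does $a^2+z^2$. Hence $r$ is analytic and $\Re r>0$. Taking imaginary parts in $r^2=a^2+z^2$ gives
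\begin{equation}\label{product}
\Re r\,\Im r=\Re z\,\Im z.
\end{equation}
So $r$ and $z$ lie in a common closed quadrant, whence $|r-z|\leqslant|r+z|$. The identity $r-z=a^2/(r+z)$ now shows both that $|r-z|\leqslant a$ and that $\Re(r-z)\geqslant0$. The last claim then follows from \eqref{product}.

\bigbreak
The next lemma is a classical special case of Carlson's theorem; compare \cite[\S5.8]{Titchmarsh}. We include a proof by Blaschke products.

\begin{lemma}\label{carlson}
Let $h$ be analytic for $\Re s>0$, and suppose that $h(s)\ll e^{-\gamma|\Im s|}$ there for some $\gamma>0$. Then $h\equiv0$.
\end{lemma}

\paragraph{Proof.}
The function $g(s)=h(s)\sin\gamma s$ is bounded, say by $M$, and vanishes at the points $s_j=\pi j/\gamma$, $j\geqslant1$. The product $\prod_{j\leqslant N}(s-s_j)/(s+s_j)$ has modulus $1$ on the imaginary axis and at infinity. Dividing $g$ by it and applying the maximum principle, we get
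\[|g(s)|\leqslant M\prod_{j\leqslant N}\left|\frac{s-s_j}{s+s_j}\right|.\]
For real $s>0$, the factors with $s_j>s$ equal $1-2s/(s+s_j)$. Since the harmonic series diverges, the product tends to zero as $N\longrightarrow\infty$. Thus $g$ vanishes on the positive axis, and so $h\equiv0$.

\subsection{Proving Theorem \ref{main}}

By treating real and imaginary parts separately, we may assume that $u$ and $f$ are real. We may also decrease $\gamma$ so that $\gamma\leqslant k$. Fix $x\in\mathbb R^n_-$. For $y\in\mathbb R^n_+$ and $\Re s>0$, put
\[a=|x'-y'|,\qquad z=y_n-x_n+s,\qquad r=\sqrt{a^2+z^2},\]
and define
\[h(s)=\int_{\mathbb R^n_+}\Phi(r)\,f(y)\,\mathrm dy.\]
Lemma \ref{distance} gives $\Re r\geqslant|x_n|$ and $|\Im r|\leqslant|\Im s|$. Hence, by \eqref{hankel} and uniformly in $s$ and $y$,
\[\Phi(r)\ll e^{-k\Im r}\leqslant e^{k|\Im s|}.\]
As $f$ is integrable, $h$ is therefore analytic for $\Re s>0$.

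For real $s>0$ we have $r=|x-se_n-y|$, so Lemma \ref{representation} says that
\[h(s)=u(x-se_n).\]
These values are real, and so $h(\overline s)=\overline{h(s)}$ throughout the half-plane.

Now let $\Im s\geqslant0$. By Lemma \ref{distance}, we have $\Im r\geqslant0$ and $\Im r\geqslant\Im s-a$. Thus $k\,\Im r\geqslant\gamma\,(\Im s-a)$, and \eqref{weight} gives
\begin{equation}\label{key}
h(s)\ll e^{-\gamma\Im s}\int_{\mathbb R^n_+}e^{\gamma|x'-y'|}\,|f(y)|\,\mathrm dy\ll e^{-\gamma\Im s}.
\end{equation}
By the symmetry of $h$, it follows that $h(s)\ll e^{-\gamma|\Im s|}$ whenever $\Re s>0$. Lemma \ref{carlson} shows that $h\equiv0$, and letting $s\longrightarrow0+$ gives $u(x)=0$. This completes the proof.

\section{Two remarks on the decay condition}

Condition \eqref{weight} cannot be replaced by decay faster than every power of $|y|$. This is shown by the familiar evanescent waves (cf.\ \cite{BFHT,Watanabe}). Let $\varphi\not\equiv0$ be a test function supported in $\{\xi\in\mathbb R^{n-1}\mid|\xi|>k\}$. Let $\psi\in C^\infty(\mathbb R)$ equal $1$ on $\left]-\infty,0\right]$ and $0$ on $\left[1,\infty\right[$. Then
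\[u(x)=\psi(x_n)\int_{\mathbb R^{n-1}}\varphi(\xi)\,\exp\Bigl(ix'\cdot\xi+x_n\sqrt{|\xi|^2-k^2}\Bigr)\,\mathrm d\xi\]
is a Schwartz function which solves the homogeneous equation in $\mathbb R^n_-$ and is not identically zero there.

On the other hand, exponential decay is needed only near the horizontal directions. Theorem \ref{main} remains true if $f\in L^1(\mathbb R^n)$ and the integral \eqref{weight} is taken only over $|y'|>My_n$, for some $M>0$. To see this, keep the notation of the proof and put $L=\max\{M,|x'|/|x_n|\}$. If $|y'|\leqslant My_n$, then $a\leqslant L\,\Re z$, and so $\Re r\leqslant(1+L)\,\Re z$ by Lemma \ref{distance}. For $\Im s\geqslant0$, the identity \eqref{product} then gives $\Im r\geqslant\Im s/(1+L)$. After decreasing $\gamma$ to at most $k/(1+L)$, these $y$ contribute $\ll e^{-\gamma\Im s}\,\|f\|_{L^1}$ to $h(s)$. The other $y$ are handled as in \eqref{key}, and the rest of the proof is unchanged.

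\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J. M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{ABFH} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss and C. Hazard, \emph{A Rellich-type theorem for the Helmholtz equation in a junction of stratified media}, arXiv:2504.17345.

\bibitem{Balslev} E. Balslev, \emph{Absence of positive eigenvalues of Schr\"odinger operators}, Arch. Rational Mech. Anal. 59 (1975), 343--357.

\bibitem{BC} E. Balslev and J. M. Combes, \emph{Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions}, Comm. Math. Phys. 22 (1971), 280--294.

\bibitem{BP} E. Bl{\aa}sten and V. Pohjola, \emph{Cones with convoluted geometry that always scatter or radiate}, arXiv:2110.06044.

\bibitem{HSM} A.-S. Bonnet-Ben Dhia, S. N. Chandler-Wilde, S. Fliss, C. Hazard, K.-M. Perfekt and Y. Tjandrawidjaja, \emph{The complex-scaled half-space matching method}, arXiv:2012.10721.

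\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, \emph{A Rellich type theorem for the Helmholtz equation in a conical domain}, C. R. Math. Acad. Sci. Paris 354 (2016), 27--32.

\bibitem{Hormander} L. H\"ormander, \emph{Lower bounds at infinity for solutions of differential equations with constant coefficients}, Israel J. Math. 16 (1973), 103--116.

\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PSU} L. P\"aiv\"arinta, M. Salo and G. Uhlmann, \emph{Inverse scattering for the magnetic Schr\"odinger operator}, J. Funct. Anal. 259 (2010), 1771--1798.

\bibitem{Rellich} F. Rellich, \emph{\"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jahresber. Deutsch. Math.-Verein. 53 (1943), 57--65.

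\bibitem{Simon} B. Simon, \emph{Absence of positive eigenvalues in a class of multiparticle quantum systems}, Math. Ann. 207 (1974), 133--138.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Vekua} I. N. Vekua, \emph{On metaharmonic functions}, Trudy Tbiliss. Mat. Inst. 12 (1943), 105--174.

\bibitem{Vesalainen} E. V. Vesalainen, \emph{Rellich type theorems for unbounded domains}, Inverse Probl. Imaging 8 (2014), 865--883. Theorem numbers refer to arXiv:1401.4531.

\bibitem{Watanabe} M. Watanabe, \emph{Scattering theory for bulk and surface waves in an impedance half-space, I: radiation conditions and a Rellich-type theorem}, arXiv:2610.27885.

\end{thebibliography}

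\end{document}
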